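\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pn}{\mathfrak{p}(n)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[Periplectic Khovanov algebras from projective modules]{Periplectic Khovanov algebras from projective modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

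\begin{abstract}
Nehme proved that the finite dimensional representations of the periplectic Lie superalgebra $\pn$ are the modules over a diagram algebra $K_n$, compatibly with translation functors and highest weight structures.
We give a short proof which works only with projective $\pn$-modules.
Straightening planar curves yields a multiplicative basis for the endomorphism ring of a projective generator.
An induction on caps then shows that its products vanish exactly as the surgery rule predicts.
Schur--Weyl duality is not used, and the associativity of $K_n$ is a consequence of the proof.
\end{abstract}

\maketitle

\section*{Introduction}

The periplectic Lie superalgebras form one of the two strange families in Kac's list \cite{Kac77}.
The algebra $\pn$ consists of the endomorphisms of $V=\C^{n|n}$ preserving an odd non-degenerate symmetric form $\beta$.
Its finite dimensional representations which integrate to $GL(n)$ form a highest weight category, see \cite{Che15,BDE19}.
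There is no quadratic Casimir element, but a substitute found in \cite{BDE19} splits $-\otimes V$ into translation functors $\Theta_i$, $i\in\Z$.
We write $\pn\mmod$ for this category taken up to parity shift, as made precise in Section~\ref{sec:main}.

Brundan and Stroppel \cite{BS12} described the representations of $GL(m|n)$ by a version of Khovanov's arc algebra.
The periplectic counterpart is the algebra $K_n$ of \cite{Neh23}.
It has a basis of circle diagrams, which are multiplied by surgery, and diagrammatic bimodules define endofunctors $\theta_i$ of $K_n\mmod$.

\begin{thmintro}[Nehme \cite{Neh23}]\label{A}
For every $n\geq1$ there is an equivalence $\Psi\colon K_n\mmod\to\pn\mmod$ which identifies the highest weight structures and satisfies $\Psi\circ\theta_i\cong\Theta_i\circ\Psi$ for all $i\in\Z$.
\end{thmintro}

The proof in \cite{Neh23} goes through Schur--Weyl duality; see also \cite{Neh25,NS25} for later accounts and extensions of this approach.
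It presents the periplectic Deligne category by generators and relations and constructs a basis from up-down-tableaux.
Long case distinctions show that surgery defines an associative algebra larger than $K_n$ and that its bimodules satisfy the same relations.
Results of Coulembier and Ehrig \cite{CE21} and a dimension estimate then allow the descent to $\pn$.

\underline{Question:} Can one see the surgery rule directly on projective $\pn$-modules?

Homomorphism spaces between indecomposable projectives have dimension at most one.
So there are only two things to control: the non-zero structure constants, and which products vanish.
We treat them separately.

\begin{thmintro}\label{B}
The endomorphism ring of a projective generator has a basis in which every product of two basis vectors is a basis vector or zero. Each $\Theta_i$ sends basis vectors to basis vectors or to zero.
\end{thmintro}

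The basis consists of composites of units, counits and crossings.
By adjunction, it is enough to understand such composites on one fixed word in far apart letters, and there every non-zero diagram straightens to the identity.

\begin{thmintro}\label{C}
A product of two basis vectors vanishes if and only if the surgery rule gives zero.
\end{thmintro}

Here we interpret each surgery as a factorization problem for a morphism.
An induction reduces this problem to a single configuration, which is excluded by looking at residues modulo~$6$.

Theorem~\ref{A} follows formally from these two results.
From representation theory we use only the three basic facts (F1)--(F3) below, and no result of \cite{Neh23}.
Several ideas are borrowed, however.
The relations in Proposition~\ref{relations} and their derivation from intertwiners come from \cite{Neh23}, which builds on \cite{BDE19}.
The statement of Proposition~\ref{proj} is contained in \cite{BDE19,Neh23}, and reducing to typical weights by adjunction is also done in \cite{Neh23}.
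Lemma~\ref{lens} is a classical argument of Steinitz \cite{SR34}, see also \cite{dGS97}.
Section~\ref{sec:surgery} was guided by the resemblance between surgeries and the bypass moves in the contact category of a disc \cite{HT16}.

\subsection*{Consequences}
Several statements which are proved by hand in \cite{Neh23} now follow from Theorem~\ref{A} and its proof.
\begin{itemize}
\item Surgery is associative and independent of the order of the steps.
\item The category $K_n\mmod$ is a highest weight category.
\item The functors $\theta_i$ are exact, and $\theta_{i+1}$ is left adjoint to $\theta_i$.
\end{itemize}

\section{The algebra $K_n$ and the functors $\Theta_i$}

\subsection{Cap diagrams and matchings}
A \emph{cap diagram} $c$, drawn as $\ol c$, consists of finitely many caps with endpoints in $\Z+\frac12$ and upward rays at all other points of $\Z+\frac12$, without crossings.
The \emph{cup diagram} $\ul c$ is its mirror image moved one step to the left.
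We write $c\subseteq d$ if every cap of $c$ is a cap of $d$.
A cap or cup with endpoints $i\pm\frac12$ is called \emph{small} and is said to sit \emph{at $i$}.

Let $\Lambda_n$ be the set of integer sequences $\lambda_1>\dots>\lambda_n$, with $\lambda\leq\mu$ if $\lambda_k\geq\mu_k$ for all $k$.
We identify $\lambda$ with the cap diagram whose caps have right endpoints $\lambda_k+\frac32$.

A \emph{matching} is a crossingless diagram in a horizontal strip, with endpoints $\Z+\frac12$ on both sides, finitely many cups and caps, and vertical lines far to the left.
Up to isotopy it is determined by its cups and caps.
In a product $st$ we draw $s$ beneath $t$; this may create circles.
Let $t^i$ be the matching with just one cap and one cup, both at $i$.
We use the presentation of the Temperley--Lieb monoid \cite{BDP02}: every matching with equally many cups and caps is a product of the $t^i$, and two products giving the same diagram without circles are connected by the relations
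\begin{equation}\label{TL}
t^it^{i\pm1}t^i=t^i,\qquad t^it^j=t^jt^i\quad(|i-j|\geq2).
\end{equation}

Let $t$ be a product of the $t^i$, and let $\lambda,\mu\in\Lambda_n$.
The diagram $\ul\lambda t\ol\mu$ is \emph{orientable} if it has no circle and every line is propagating, i.e.\ runs from bottom to top.
If $t\ol\mu$ has no circle and no line with both ends at the top, it straightens to a cap diagram $t\mu\in\Lambda_n$.
Otherwise $t\mu$ is \emph{undefined}.
Modules and classes labelled by an undefined weight are zero, and diagrams involving one are not orientable.

Let $t^+$ and $t^-$ be the mirror images of $t$ in a horizontal line, moved one step to the right and to the left, respectively.
These operations reverse products and are mutually inverse, and $(t^i)^\pm=t^{i\pm1}$.
Straightening the upper or the lower part gives
\begin{equation}\label{move}
\ul\lambda\,t\,\ol\mu\text{ is orientable}\iff\ul\lambda\,\ol{t\mu}\text{ is orientable}\iff\ul{t^+\lambda}\,\ol\mu\text{ is orientable.}
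\end{equation}

For a cap diagram $c$, let $U_c$ be the matching with the caps of $\ol c$ and no cups, and $D_c$ the one with the cups of $\ul c$ and no caps.
Put $t_c=U_cD_c$.
If $c\subseteq d$, deleting the caps of $c$ from $d$ and renumbering gives a cap diagram $d'$ with $U_d=U_cU_{d'}$ and $D_d=D_{d'}D_c$.
We have $D_cU_c=1$: for a single cap this is a zigzag, and the general case follows by deleting small caps one at a time.
Hence $\ul\lambda\ol\lambda$ is orientable, and for $c\subseteq d$
\begin{equation}\label{idem}
t_d=U_c\,t_{d'}D_c,\qquad t_ct_d=t_d=t_dt_c,\qquad t_c\ol d=\ol d,\qquad\ul d\,t_c=\ul d.
\end{equation}

\subsection{Surgery and geometric bimodules}
Drawing $\ul\lambda\ol\mu$ beneath $\ul\mu\ol\nu$ and joining the rays gives $\ul\lambda t_\mu\ol\nu$.
A \emph{surgery} is the replacement
\[
\begin{tikzpicture}[scale=.45]
\draw (0,1.5) arc(180:360:.5) (2,1.5)--(0,0) (1,0) arc(180:0:.5);
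\node at (3.2,.75) {$\rightsquigarrow$};
\draw (4.4,0)--(4.4,1.5) (5.4,0)--(5.4,1.5) (6.4,0)--(6.4,1.5);
\end{tikzpicture}
\]
applied to an outermost cap of the middle section and the corresponding cup.
Thus an order for the $n$ surgeries is a chain of cap diagrams $\mu=c_n\supset\dots\supset c_0=\emptyset$, where $c_k$ has $k$ caps, and the successive middle sections are the $t_{c_k}$.

\begin{defi}[\cite{Neh23}]\label{defK}
The algebra $K_n$ has as basis the orientable diagrams $\ul\lambda\ol\mu$ with $\lambda,\mu\in\Lambda_n$.
The product $\ul\lambda\ol\mu\cdot\ul{\mu'}\ol\nu$ is $\ul\lambda\ol\nu$ if $\mu=\mu'$ and all the diagrams $\ul\lambda t_{c_k}\ol\nu$ are orientable. Otherwise it is zero.

The bimodule $G_i$ has as basis the orientable diagrams $\ul\lambda t^i\ol\mu$.
The left and right actions are given by the same rule, with intermediate diagrams of the form $\ul\kappa t_ct^i\ol\mu$ and $\ul\lambda t^it_c\ol\nu$, respectively.
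We put $\theta_i=G_i\otimes_{K_n}-$.
\end{defi}

Let $e_\lambda=\ul\lambda\ol\lambda$.
The category $K_n\mmod$ consists of the finite dimensional modules $M=\bigoplus_\lambda e_\lambda M$.
Its standard and costandard modules are the projective cover and the injective hull of the simple module $L(\lambda)$ in the Serre subcategory generated by the $L(\mu)$ with $\mu\leq\lambda$.

\begin{rem}
In \cite{Neh23}, $K_n$ and $G_i$ first arise as subquotients of larger objects in which certain non-propagating lines are allowed. The rule above is then recorded there as the resulting multiplication, and we take it as the definition.
We assume neither that it is independent of the chain nor that it is associative.
\end{rem}

\subsection{Translation functors}
Let $\cF$ be the abelian category of finite dimensional integrable $\pn$-modules with even morphisms, and $\Pi$ its parity shift.
By $\Hom$ we mean all homomorphisms, even or odd.
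Highest weights are shifted by $(n-1,\dots,1,0)$, so that they run through $\Lambda_n$.
The \emph{dots} of $\nu\in\Lambda_n$ are the integers $\nu_k+1$.

The fake Casimir $\Omega$ of \cite{BDE19} is a natural endomorphism of $-\otimes V$.
Put $V_a=V\otimes\Pi^a\C$.
Then $\Theta_aM\subseteq M\otimes V_a$ is the generalized $a$-eigenspace of $\Omega$.
The functor $\Theta_a$ is exact and preserves projectives.
We use the following facts, where (F1) and (F2) are understood up to parity shift.

\begin{itemize}
\item[(F1)] \cite[\S3]{BDE19} The category $\cF$ is a highest weight category for $(\Lambda_n,\leq)$, with the thick Kac modules $\Delta(\lambda)$ as standard and the thin ones as costandard objects.
In particular, the projective cover $\cP(\lambda)$ of the simple module $\mathcal L(\lambda)$ is filtered by one copy of $\Delta(\lambda)$ and some $\Delta(\nu)$ with $\nu>\lambda$.
If all caps of $\lambda$ are small, then $\cP(\lambda)=\Delta(\lambda)$.
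\item[(F2)] \cite[Proposition 5.2.1]{BDE19} The module $\Theta_i\Delta(\nu)$ is zero if $i$ is a dot of $\nu$. Otherwise it is filtered by the $\Delta(\nu')$, each occurring once, where $\nu'$ arises from $\nu$ by moving a dot from $i-1$ or $i+1$ to $i$.
\item[(F3)] \cite[relations (R1)--(R4) and the dot sliding relations]{BDE20} On $M\otimes V\otimes V$, let $y_1=\Omega_M\otimes1$ and $y_2=\Omega_{M\otimes V}$. Let $s$ be the flip of the two copies of $V$, and $\beta^*$ the copairing dual to $\beta$. Then $y_1$ and $y_2$ commute, and
\begin{gather*}
y_2=sy_1s+s+\beta^*\beta,\qquad\beta s=\beta,\qquad s\beta^*=-\beta^*,\\
\beta(y_2-y_1-1)=0,\qquad(y_2-y_1+1)\beta^*=0.
\end{gather*}
\end{itemize}

The form $\beta$ gives an even pairing $V_a\otimes V_{a+1}\to\C$.
Together with its copairing $\C\to V_{a+1}\otimes V_a$ it satisfies the zigzag identities.
By (F3), the pairing kills every simultaneous generalized eigenspace except those with $y_2=y_1+1$, and the copairing lands in those with $y_2=y_1-1$.
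So their components
\[
\epsilon_a\colon\Theta_{a+1}\Theta_a\to\id,\qquad\eta_a\colon\id\to\Theta_a\Theta_{a+1}
\]
satisfy the zigzag identities too. They make $\Theta_{a+1}$ left adjoint to $\Theta_a$.

For a word $w=(a_1,\dots,a_r)$ put $\Theta_w=\Theta_{a_1}\cdots\Theta_{a_r}$ and $w\mu=t^{a_1}\cdots t^{a_r}\mu$.
With $w^\pm=(a_r\pm1,\dots,a_1\pm1)$, the left adjoint of $\Theta_w$ is $\Theta_{w^+}$ and the right adjoint is $\Theta_{w^-}$.

\section{Action on projective modules}

Fix the word $u=(2,4,\dots,2n)$, and let $\xi_j\in\Lambda_n$ have its small caps at $2+j,4+j,\dots,2n+j$.
Then $u\xi_{-1}=\xi_0$ and $u^+\xi_0=\xi_1$.
Moreover,
\begin{equation}\label{collapse}
u^+\lambda\text{ is either undefined or equal to }\xi_1,
\end{equation}
because the matching of $u^+$ already has the $n$ caps of $\xi_1$.
Call a word \emph{admissible} if it ends with $u$.
Every $\mu\in\Lambda_n$ equals $v\xi_{-1}$ for an admissible $v$: take $v=wu$, where $w$ is a word for $U_\mu D_{\xi_0}$.
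Finally, let $Y=\Delta(\xi_{-1})$. This module is projective by (F1).

\begin{prop}\label{proj}
Let $\lambda,\mu\in\Lambda_n$.
\begin{enumerate}
\item Up to parity shift, $\Theta_i\cP(\mu)\cong\cP(t^i\mu)$.
\item The space $\Hom(\cP(\lambda),\cP(\mu))$ is one dimensional if $\ul\lambda\ol\mu$ is orientable, and zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We ignore parity shifts.
The diagram $\ol\mu$ cuts the upper half plane into regions, $n$ of them bounded.
Call $\nu\in\Lambda_n$ an \emph{orientation} of $\mu$ if it has one dot in each bounded region.
Let $q_\mu$ be the sum of the classes $[\Delta(\nu)]$ over all orientations of $\mu$.
We claim that
\begin{equation}\label{class}
\Theta_iq_\mu=q_{t^i\mu}.
\end{equation}
If $\mu$ has a small cap at $i$, every orientation has a dot at $i$.
If $\mu$ has rays at both points $i\pm\frac12$, no orientation has a dot at $i\pm1$.
In these two cases $t^i\mu$ is undefined, and the left-hand side vanishes by (F2).

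In all other cases the regions $A\ni i-1$ and $B\ni i+1$ are distinct and not both unbounded.
Passing to $t^i\mu$ merges $A$ with $B$ and gives $i$ a bounded region of its own. Nothing else changes.
So for an orientation $\nu'$ of $t^i\mu$, exactly one of $A$ and $B$ is bounded and contains no dot.
Moving the dot at $i$ one step into that region gives an orientation of $\mu$.
This is inverse to the moves in (F2), which proves \eqref{class}.

Since $q_{\xi_{-1}}=[Y]$, each $q_\mu$ is the class of a projective module $Q(\mu)=\Theta_vY$.
By (F1) a projective module is determined by its class, so $\Theta_iQ(\mu)\cong Q(t^i\mu)$.

Now let $h(\lambda,\mu)$ be either $\dim\Hom(Q(\lambda),Q(\mu))$ or the indicator function of orientability of $\ul\lambda\ol\mu$.
Both satisfy $h(\lambda,w\mu)=h(w^+\lambda,\mu)$, by adjunction and by \eqref{move}, respectively.
Both satisfy $h(\xi_0,\xi_0)=1$, because $Q(\xi_0)=\Delta(\xi_0)$. Hence $h(\xi_1,\xi_{-1})=1$.
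Writing $\mu=wu\xi_{-1}$, we obtain
\[
h(\lambda,\mu)=h(u^+w^+\lambda,\xi_{-1}).
\]
By \eqref{collapse} this is $1$ if $u^+w^+\lambda$ is defined and $0$ otherwise.
So the two functions agree.

In particular $\End Q(\mu)=\C$, and $Q(\mu)$ is indecomposable.
The orientation of $\mu$ with every dot as far right as possible is $\mu$ itself, and all others are larger.
Thus $Q(\mu)\cong\cP(\mu)$ by (F1).
\end{proof}

\section{A multiplicative basis}

From now on, all natural transformations are considered on projective modules.

\subsection{Strand diagrams}
Let $\sigma_{a,b}\colon\Theta_b\Theta_a\to\Theta_a\Theta_b$ be the component of the flip $M\otimes V_a\otimes V_b\to M\otimes V_b\otimes V_a$.
Define scalars $\gamma_d$, $d\in\Z$, by
\[
\gamma_0=0,\qquad\gamma_1=1,\qquad\gamma_d\gamma_{d-1}=\frac{d^2}{d^2-1}\ \ (d\geq2),\qquad\gamma_{-1-d}=\gamma_d,
\]
and put $\psi_{a,b}=\gamma_{a-b}\,\sigma_{a,b}$.
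The following relations are checked in Appendix~\ref{app:rel}.

\begin{prop}\label{relations}
For all $a,b,c\in\Z$ we have:
\begin{enumerate}
\item $(\Theta_c\epsilon_a)\circ(\psi_{c,a+1}\Theta_a)=(\epsilon_a\Theta_c)\circ(\Theta_{a+1}\psi_{a,c})$.
\item $\psi_{b,a}\circ\psi_{a,b}$ is the identity if $|a-b|\geq2$, and zero otherwise.
\item The two composites $\Theta_c\Theta_b\Theta_a\to\Theta_a\Theta_b\Theta_c$ of three crossings agree.
\item $\psi_{a+1,a}\circ\eta_a=0$.
\end{enumerate}
\end{prop}

Draw $\eta$ as a local minimum, $\epsilon$ as a local maximum and $\psi$ as a crossing.
Composites of these maps, with identity functors on either side, then become \emph{strand diagrams}: immersed curves in a strip, labelled by integers which change by one at each extremum.

Planar isotopies fixing the boundary are generated by exchanging heights, creating or cancelling zigzags, and sliding a crossing past an extremum, see \cite{FY89}.
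Each of these moves carries the labels along.
Each preserves the natural transformation, by naturality, the zigzag identities and relation~(1); the version of (1) for minima follows by adjunction.
So the value of a strand diagram is an isotopy invariant.
By (3) it is also invariant under \emph{triangle moves}, which push one side of a triangular face across the opposite crossing.

We need the following purely topological fact. For completeness it is proved in Appendix~\ref{app:lens}.

\begin{lem}[Steinitz]\label{lens}
Suppose a diagram has a closed strand, a strand crossing itself, or two strands crossing more than once.
Then triangle moves turn it into a diagram in which some face is a disc with at most two corners.
\end{lem}

\begin{lem}\label{straight}
Every strand diagram from $u$ to $u$ has value zero or the identity.
\end{lem}

\begin{proof}
Suppose the value is non-zero, and represent it with as few crossings as possible.
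Assume Lemma~\ref{lens} applies, and isotope the resulting face into standard position.
An empty circle cannot be labelled, since $\eta$ creates increasing labels and $\epsilon$ requires decreasing ones.
A face with one corner gives zero by (4).
A face with two corners gives zero or can be removed, by (2).
Each case is a contradiction.

So all strands are embedded arcs, and any two cross at most once.
A single strand can be isotoped into a vertical line or an arc with one extremum.
Its end labels are equal in the first case and differ by one in the second.
The letters of $u$ are distinct and even, so each strand joins a letter at the bottom to the same letter at the top.
Any two strands then cross an even number of times, hence not at all.
The diagram is therefore isotopic to the identity.
\end{proof}

\subsection{The basis}
Call a morphism $\Theta_vY\to\Theta_{v'}Y$ \emph{diagrammatic} if it is the value at $Y$ of a strand diagram from $v$ to $v'$.
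Such morphisms are even.
They are closed under composition, under the functors $\Theta_i$, and under the adjunction bijections in both directions.

\begin{lem}\label{words}
Let $v,v'$ be admissible words such that $v\xi_{-1}$ and $v'\xi_{-1}$ are defined and equal.
Then there are mutually inverse diagrammatic morphisms between $\Theta_vY$ and $\Theta_{v'}Y$.
\end{lem}

\begin{proof}
Put $\mu=v\xi_{-1}$.
The matching of $v$ has no circle.
It contains the $n$ cups of $u$, and so it has at least $n$ caps.
All of these are caps of $\mu$.
Hence its caps are exactly those of $\mu$, and its cups are exactly those of $u$.
The same holds for $v'$, so $v$ and $v'$ are connected by the relations \eqref{TL}.

The second relation is realized by mutually inverse crossings, by Proposition~\ref{relations}(2).
For the first, the zigzag identities give diagrammatic maps $\Theta_i\to\Theta_i\Theta_{i\pm1}\Theta_i\to\Theta_i$ whose composite is the identity.
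On a projective module both functors give results of the same dimension, by Proposition~\ref{proj}(1). So these maps are mutually inverse.
\end{proof}

\begin{thm}\label{basis}
Let $v,v'$ be admissible words.
If $\Hom(\Theta_vY,\Theta_{v'}Y)$ is non-zero, then it contains exactly one non-zero diagrammatic morphism, and this morphism spans it.
\end{thm}

\begin{proof}
By adjunction, $\Theta_{v'^+v}Y\neq0$. So $v'^+v\xi_{-1}$ is defined.
As $v'^+$ begins with $u^+$, this weight is $\xi_1=u^+u\xi_{-1}$ by \eqref{collapse}.
Adjunction and Lemma~\ref{words} now give linear bijections
\[
\Hom(\Theta_vY,\Theta_{v'}Y)\cong\Hom(\Theta_{v'^+v}Y,Y)\cong\Hom(\Theta_{u^+u}Y,Y)\cong\End(\Theta_uY)=\C.
\]
They preserve diagrammatic morphisms in both directions.
By Lemma~\ref{straight}, the identity is the only non-zero diagrammatic morphism on the right.
\end{proof}

For each $\mu$ choose an admissible word $v$ with $v\xi_{-1}=\mu$, and \emph{from now on put} $\cP(\mu)=\Theta_vY$. This fixes the parities.
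By Lemma~\ref{words} we have even isomorphisms $\Theta_w\cP(\mu)\cong\cP(w\mu)$, which are diagrammatic in both directions.
For orientable $\ul\lambda\ol\mu$, let
\[
b_{\lambda\mu}\colon\cP(\lambda)\to\cP(\mu)
\]
be the non-zero diagrammatic morphism.
Composites of these morphisms and their images under $\Theta_i$ are again diagrammatic.
By uniqueness they are basis vectors or zero, which proves Theorem~\ref{B}.

\section{Surgery as factorization}\label{sec:surgery}

Let $c$ be a cap diagram.
We say that $f\colon\cP(\lambda)\to\cP(\nu)$ \emph{passes through $c$} if it factors through $\cP(\kappa)$ for some $\kappa\in\Lambda_n$ with $c\subseteq\kappa$.

\begin{lem}\label{factor}
If $f\neq0$ passes through $c$, then it factors as
\[
\cP(\lambda)\to\cP(t_c^+\lambda)\to\cP(t_c\nu)\to\cP(\nu).
\]
Both middle weights contain $c$, and $\ul\lambda t_c\ol\nu$ is orientable.
\end{lem}

\begin{proof}
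Let $w$ be a word for $t_c$, and let $f$ factor through $\cP(\kappa)$ with $c\subseteq\kappa$.
By \eqref{idem} we have $\cP(\kappa)\cong\Theta_w\cP(\kappa)$.
Any map from $\cP(\lambda)$ to this module factors through the unit $\cP(\lambda)\to\Theta_w\Theta_{w^+}\cP(\lambda)$.
Any map from it to $\cP(\nu)$ factors through the counit $\Theta_w\Theta_{w^-}\cP(\nu)\to\cP(\nu)$.

The matching $t_c^+$ has the caps of $c$, so $t_ct_c^+=t_c^+$.
Applying $(\cdot)^-$ gives $t_ct_c^-=t_c$.
This identifies the two modules above with $\cP(t_c^+\lambda)$ and $\cP(t_c\nu)$.
Finally, $\Hom(\cP(\lambda),\cP(t_c\nu))\neq0$, so $\ul\lambda t_c\ol\nu$ is orientable by Proposition~\ref{proj}(2) and \eqref{move}.
\end{proof}

The converse holds one cap at a time.

\begin{lem}\label{key}
Let $c\subset d$ be cap diagrams which differ by one cap.
If a non-zero $f\colon\cP(\lambda)\to\cP(\nu)$ passes through $c$ and $\ul\lambda t_d\ol\nu$ is orientable, then $f$ passes through $d$.
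\end{lem}

\begin{proof}
Orientability forces $d$ to have at most $n$ caps, so we may use downward induction on the number of caps of $c$.
Replace $f$ by the middle map of Lemma~\ref{factor}.
Since $t_ct_dt_c=t_d$, the hypotheses are preserved. Thus we may assume that $\lambda$ and $\nu$ contain $c$.

Delete the caps of $c$ from $\lambda$, $\nu$ and $d$ to obtain $\lambda'$, $\nu'$ and $d'$.
Then $d'$ consists of one small cap, say at $i$.
The matching $T=t_{d'}$ has a cap at $i$ and a cup at $i-1$. It is vertical outside the three points $i-\frac32$, $i-\frac12$, $i+\frac12$.
By \eqref{idem} and $D_cU_c=1$, the diagrams $\ul\lambda\ol\nu$ and $\ul\lambda t_d\ol\nu$ straighten to
\begin{equation}\label{two}
\ul{\lambda'}\,\ol{\nu'}\qquad\text{and}\qquad\ul{\lambda'}\,T\,\ol{\nu'}.
\end{equation}
So both of these are orientable. There are three cases.

\emph{Case 1: $\ol{\nu'}$ has a small cap at $i$, or $\ul{\lambda'}$ has a small cup at $i-1$.}
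Then $\nu$ or $\lambda$ contains $d$, and we are done.

\emph{Case 2: a small cap of $\ol{\nu'}$ or a small cup of $\ul{\lambda'}$ avoids the three points.}
Suppose it is a cap.
Add the corresponding cap of $\nu$ to $c$ and to $d$, obtaining $c_1\subset d_1$.
Then $f$ passes through $c_1$, because $c_1\subseteq\nu$.
The cap is untouched by $T$, so $d_1\subseteq t_d\nu$.
By \eqref{idem} we get $t_{d_1}\nu=t_{d_1}t_d\nu=t_d\nu$, and so $\ul\lambda t_{d_1}\ol\nu$ is orientable.
By induction $f$ passes through $d_1$, hence through $d$.
For a cup, add the corresponding cap of $\lambda$ instead and use $\ul\lambda t_{d_1}=\ul\lambda t_dt_{d_1}=\ul\lambda t_d$.

\emph{Case 3: neither of the above.} We show that this is impossible.
A cap of $\ol{\nu'}$ at $i-1$ or a cup of $\ul{\lambda'}$ at $i$ would form a circle with $T$.
So all small caps of $\ol{\nu'}$ and all small cups of $\ul{\lambda'}$ sit at $i-2$ or $i+1$.
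Each of the two diagrams has at least one, and they share no position, since $\ul{\lambda'}\ol{\nu'}$ has no circle.
Hence each has exactly one.
This means that one diagram consists of concentric arcs around $i-2$, and the other of concentric arcs around $i+1$.

Use the coordinate $z\in\Z$ in which the three points are $-1,0,1$.
Every cup or cap joins some $z$ to $3-z$ or to $-3-z$.
Both reflections preserve the sets of residues
\[
\{4,5\},\qquad\{0,3\},\qquad\{1,2\}\pmod 6.
\]
So $-1$, $0$ and $1$ lie on three different lines of $\ul{\lambda'}\ol{\nu'}$.
Inserting $T$ joins a half of the first line to a half of the second.
Therefore the two diagrams in \eqref{two} pair their ends at infinity differently.
But an orientable diagram pairs its bottom ends with its top ends in order, starting with vertical lines far to the left.
This is a contradiction.
\end{proof}

We can now prove Theorem~\ref{C}.

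\begin{thm}\label{surgery}
Let $\ul\lambda\ol\mu$ and $\ul\mu\ol\nu$ be orientable, and let $\mu=c_n\supset\dots\supset c_0=\emptyset$ be any order for the surgeries.
Then $b_{\mu\nu}\circ b_{\lambda\mu}\neq0$ if and only if all the diagrams $\ul\lambda t_{c_k}\ol\nu$ are orientable.
\end{thm}

\begin{proof}
A non-zero composite passes through every $c_k$, so Lemma~\ref{factor} gives one direction.
Conversely, the case $k=0$ provides a non-zero map $f\colon\cP(\lambda)\to\cP(\nu)$, which trivially passes through $c_0$.
By Lemma~\ref{key} it passes through $c_1,\dots,c_n$ in turn.
Thus $f$ factors through $\cP(\mu)$, and so it is a multiple of $b_{\mu\nu}\circ b_{\lambda\mu}$.
\end{proof}

\section{The equivalence}\label{sec:main}

Let $\cF^+\subseteq\cF$ consist of the quotients of finite direct sums of the $\cP(\mu)$.
By Theorem~\ref{basis} there are no odd morphisms between the $\cP(\mu)$. Hence $\cF=\cF^+\oplus\Pi\cF^+$.
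The functors $\Theta_i$ preserve $\cF^+$.
This category is $\pn\mmod$.
It is equivalent to the category of all finite dimensional integrable modules with all homomorphisms, even or odd.

\begin{proof}[Proof of Theorem~\ref{A}]
Let $A=\bigoplus_{\lambda,\mu}\Hom(\cP(\lambda),\cP(\mu))$, with product $f\cdot g=g\circ f$.
By Proposition~\ref{proj} and Theorem~\ref{basis}, the assignment $\ul\lambda\ol\mu\mapsto b_{\lambda\mu}$ is a linear bijection $K_n\to A$.
A product $b_{\lambda\mu}\cdot b_{\mu\nu}$ is diagrammatic, so it equals $b_{\lambda\nu}$ or zero.
By Theorem~\ref{surgery} it vanishes exactly when the surgery rule gives zero.
So $K_n\cong A$ as algebras.

All objects of $\cF^+$ have finite length, and the $\cP(\lambda)$ are the projective covers of its simple objects.
Therefore
\[
\Phi=\bigoplus_{\lambda\in\Lambda_n}\Hom(\cP(\lambda),-)\colon\pn\mmod\to K_n\mmod
\]
is an equivalence. Let $\Psi$ be a quasi-inverse.

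The functor $\Phi$ sends $\mathcal L(\lambda)$ to $L(\lambda)$, and the orders on the two sides are the same.
Hence it identifies the Serre subcategories generated by the simple objects with labels $\leq\lambda$, and so it identifies the standard and the costandard objects.

It remains to compare the functors. Consider the $A$-$A$-bimodule
\[
H_i=\bigoplus_{\lambda,\mu}\Hom(\cP(\lambda),\Theta_i\cP(\mu)).
\]
The natural map $H_i\otimes_A\Phi(M)\to\Phi(\Theta_iM)$, $g\otimes m\mapsto\Theta_i(m)\circ g$, is bijective for $M=\cP(\mu)$.
It is then bijective for all $M$, as both sides are right exact.
So it suffices to show that $H_i\cong G_i$.

The summand of $H_i$ indexed by $(\lambda,\mu)$ has two further descriptions,
\begin{equation}\label{both}
\Hom(\cP(\lambda),\cP(t^i\mu))\cong\Hom(\cP(\lambda),\Theta_i\cP(\mu))\cong\Hom(\cP(t^{i+1}\lambda),\cP(\mu)).
\end{equation}
By \eqref{move} it is non-zero exactly when $\ul\lambda t^i\ol\mu$ is orientable.
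In that case we send $\ul\lambda t^i\ol\mu$ to its unique non-zero diagrammatic morphism.
This is a linear bijection $G_i\to H_i$.
Acting with a basis vector of $A$ on either side preserves diagrammatic morphisms, so each such product is a basis vector or zero.
Only the vanishing has to be compared.

The first isomorphism in \eqref{both} respects precomposition.
By Theorem~\ref{surgery} and \eqref{move}, the left action of $b_{\kappa\lambda}$ on our basis vector is thus non-zero exactly when the diagrams $\ul\kappa t_ct^i\ol\mu$ are orientable for all $c$ in a chain for $\lambda$.
The second isomorphism is natural in $\cP(\mu)$.
So the right action of $b_{\mu\nu}$ is non-zero exactly when the diagrams $\ul\lambda t^it_c\ol\nu$ are orientable for all $c$ in a chain for $\mu$.
These are the rules of Definition~\ref{defK}.
Hence $H_i\cong G_i$ as bimodules, and $\Psi\circ\theta_i\cong\Theta_i\circ\Psi$.
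\end{proof}

\appendix
\section{Two verifications}

\subsection{Proof of Proposition~\ref{relations}}\label{app:rel}
Let $M$ be projective.
By Proposition~\ref{proj}, $\Theta_a$ sends an indecomposable projective to zero or to a module with endomorphism ring $\C$.
So $y_1$ and $y_2$ act by the scalars $a$ and $b$ on their simultaneous generalized eigenspace $E_{a,b}\subseteq M\otimes V\otimes V$.
Moving the one dimensional factors to the right identifies $\Theta_b\Theta_aM$ with $E_{a,b}\otimes\Pi^a\C\otimes\Pi^b\C$.
The flip becomes $s\otimes\tau$, where $\tau$ is the flip of the two lines.

Suppose $\gamma_{a-b}\neq0$, that is, $b\neq a,a+1$.
Then $\beta=\beta s$ vanishes on $E_{a,b}$, so on this space (F3) gives $y_2s=sy_1+1$ and $y_1s=sy_2-1$.
It follows that $s+\frac1{a-b}$ maps $E_{a,b}$ into $E_{b,a}$. Hence
\begin{equation}\label{R}
\sigma_{a,b}=\Bigl(s+\frac1{a-b}\Bigr)\otimes\tau.
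\end{equation}

(1) The scalars $\gamma_{c-a-1}$ and $\gamma_{a-c}$ agree.
Consider the map $M\otimes V_a\otimes V_c\otimes V_{a+1}\to M\otimes V_c$ which pairs $V_a$ with $V_{a+1}$.
It can be computed by first flipping $V_c$ past either neighbour.
That flip preserves the eigenvalue of $\Omega$ at the other neighbour, and the pairing then selects the eigenvalue at its partner.
So, without the scalars, both sides of (1) are the component $\Theta_{a+1}\Theta_c\Theta_aM\to\Theta_cM$ of this map.

(2) Put $d=a-b$.
If $|d|\leq1$, then $\gamma_d\gamma_{-d}=0$.
Otherwise \eqref{R} shows that the composite is the scalar $\gamma_d\gamma_{-d}(1-d^{-2})=1$.

(3) Both composites carry the factor $\gamma_{a-b}\gamma_{a-c}\gamma_{b-c}$, and we may assume it is non-zero.
The flips $\tau$ satisfy the braid relation.
By \eqref{R}, with $p=a-b$ and $q=b-c$, the claim is then the Yang--Baxter identity
\[
\Bigl(s_1+\frac1q\Bigr)\Bigl(s_2+\frac1{p+q}\Bigr)\Bigl(s_1+\frac1p\Bigr)=\Bigl(s_2+\frac1p\Bigr)\Bigl(s_1+\frac1{p+q}\Bigr)\Bigl(s_2+\frac1q\Bigr)
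\]
in the group algebra of $S_3$.
It follows by expanding and using $\frac1{p(p+q)}+\frac1{q(p+q)}=\frac1{pq}$.

(4) The map $\beta^*$ has components only in the spaces $E_{b+1,b}$.
By \eqref{R}, $s$ maps $E_{b+1,b}$ into $E_{b+1,b}\oplus E_{b,b+1}$.
So $\sigma_{a+1,a}\circ\eta_a$ is a multiple of the $E_{a,a+1}$-component of $s\beta^*=-\beta^*$, which is zero. \qed

\subsection{Proof of Lemma~\ref{lens}}\label{app:lens}
Call a closed disc a \emph{lens} if its boundary runs along the diagram and turns at no more than two crossings, its \emph{corners}.
A simple closed strand bounds a lens, as does a simple loop of a strand.
So do two embedded strands between two crossings that are consecutive on one of them.
Hence a lens exists. Let $B$ be a minimal one.

By the same observations, the pieces of the diagram inside $B$ are embedded arcs, any two of which cross at most once.
If there are none, we are done.
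Otherwise each arc cuts $B$ into two discs, neither of which is a lens.
An arc cannot end at a corner, since one of the two discs would not turn there and would be a lens.
So $B$ has two corners, and every arc runs from one side of $B$ to the other.

Suppose two arcs cross inside $B$, and fix a side $S$ of $B$.
Consider the triangles bounded by $S$ and two arcs, where the edge on at least one of the two arcs is not crossed.
One exists: follow an arc from $S$ to its first crossing.
A minimal such triangle is a face.
Indeed, any arc entering it runs from $S$ to the remaining edge, and the one meeting that edge nearest to $S$ cuts off a smaller triangle of the same kind.
A triangle move on this face takes one crossing out of $B$.

Repeat this until the arcs in $B$ are disjoint.
The arc nearest to a corner then forms a triangular face with that corner, and a triangle move takes the arc out of $B$.
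After finitely many such moves $B$ is a face. \qed

\end{document}
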